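\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\newenvironment{proof}[1][Proof]{\noindent{\em #1:\/}\hspace*{4mm}}{\hfill$\Box$\par\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\mathbb{E}_\theta\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}

\title{A Quantitative Account of Quantum Entanglement as\\Effective Coding in Many Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent De Ronde and Massri \cite{dRM} define entanglement through {\it effective relations}, that is, perfect correlations of outcomes in every context. We determine how much entanglement is present when the correlations are imperfect. Let $g$ be the average probability of guessing, from a second system, the outcome of a basis measurement on a $d$-level system. Let $F$ be the best fidelity with a maximally entangled state that can be reached by acting on the second system. We prove that every state satisfies $0\le g-F\le t\min\{13/4,\,9(1-F)\}$. Here $t$ depends only on the bases: it is $1/\sqrt m$ for $m$ mutually unbiased bases and $1/\sqrt{d+1}$ for all bases. The order $t$ is optimal. The bound obtained from the pretty good measurement allows a gap of $1/4$ however many bases are used. For pure states we obtain $g-F\le t(1-F)$, with the best possible constant. This yields a closed-form steering inequality for the Schmidt number in every dimension, and it locates to within $d^{-1/2}$ the noise threshold for simulating all projective measurements in a lower dimension.
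\end{abstract}

\section{Entanglement: Between `Certainty' and `Noise'}

In 1935 Einstein, Podolsky and Rosen placed perfect prediction at the center of the debate about quantum mechanics:
\begin{quotation}
\noindent{\small ``If, without in any way disturbing a system, we can predict with certainty (i.e., with probability equal to unity) the value of a physical quantity, then there exists an element of physical reality corresponding to this physical quantity.'' \cite[p.~777]{EPR}}
\end{quotation}
\noindent Schr\"odinger \cite{Schr} stressed in the same year that the puzzle lies in the range of such predictions. One perfect correlation is easily arranged by classical means. An entangled pair can display one for each of many incompatible measurements.

De Ronde and Massri \cite{dRM} turn this feature into a definition. In their logos approach, two states are related {\it intensively} when their Born probabilities agree under an isomorphism, and {\it effectively} when the outcomes in each context of one are determined by outcomes of the other. Entanglement is the presence of both relations, and they observe that the second entails the first. The definition makes no use of purity or separability. However, it is all-or-nothing. It refers to infinitely many contexts, and any amount of white noise destroys an effective relation.

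Suppose, then, that outcomes can be predicted nine times out of ten, or only one time out of four. How much entanglement is there? We shall show that, when the contexts are sufficiently varied, the probability of a correct prediction is itself a standard measure of entanglement, up to a small error whose order we determine. This holds for pure and mixed states alike.

Section 2 reviews what is known about this question. In section 3 we define the strength of an effective relation and the overlap of a family of contexts. Section 4 contains the main theorems and shows that their order is optimal. In section 5 we return to the definition of \cite{dRM} and apply the theorems to the dimension of entanglement. Section 6 gives the intuition behind the result.

\section{The Prediction of Outcomes and the Recovery of Entanglement}

Throughout, all spaces are finite dimensional, $\rho$ is a density operator on $A\otimes B$, and $d=\dim A\ge2$. Let $|\Phi\rangle=d^{-1/2}\sum_i|ii\rangle$ and $\Phi=|\Phi\rangle\langle\Phi|$. The {\it recoverable fidelity} of $\rho$ is
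\begin{equation}\label{F}
F=\max_\Lambda\,\langle\Phi|(\mathrm{id}\otimes\Lambda)(\rho)|\Phi\rangle=\frac1d\min\{\tr Y:\ \rho\le I\otimes Y\},
\end{equation}
where $\Lambda$ ranges over channels from $B$ to $\mathbb C^d$. The second equality is due to K\"onig, Renner and Schaffner \cite{KRS}, and $-\log(dF)$ is the conditional min-entropy. Let $g$ denote the optimal probability of guessing from $B$ the outcome of a basis measurement on $A$, averaged over a family of bases, and let $t\le1$ be the overlap of the family. Both are defined in section 3.

Perfect prediction, $g=1$, is well understood \cite{AV,Zhu}. For imperfect prediction, Berta, Coles and Wehner \cite{BCW} found an exact relation between the `pretty good' versions of $g$ and $F$ for a complete set of mutually unbiased bases, and inequalities for smaller sets. Passing to the optimal quantities by the theorem of Barnum and Knill \cite{BK} costs a square root:
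\begin{equation}\label{old}
g\le\sqrt{t^2+(1-t^2)F}.
\end{equation}
Renes \cite{Renes17} sharpened the Barnum--Knill step by terms of order $1/d$. Even as $t\to0$, the bound (\ref{old}) allows $g=1/2$ at $F=1/4$, and near $g=1$ it only gives $1-F\lesssim2(1-g)$. We remove both losses. Related work treats two conjugate bases \cite{Renes16}, pure states with $d=2$ \cite{Han}, and qutrits by numerical methods \cite{DRT}. The certification of recovery from classical correlations is also the subject of the recent paper \cite{Utsumi}; we make no comparison with its bounds.

A second line of work concerns the {\it Schmidt number}, the least $k$ such that $\rho$ is a mixture of pure states of Schmidt rank at most $k$ \cite{TH}. If $B$ is known to be measured in the conjugate bases, such a state gives agreement with probability at most $t^2+(1-t^2)k/d$ \cite{DTD}. If the measurements on $B$ are arbitrary, as they are in an effective relation, one speaks of genuine high-dimensional steering. For this problem there are analytic criteria based on steering robustness \cite{Des21,Des22,Des25}, semidefinite hierarchies usable in low dimensions \cite{deGois,DRT}, and heuristic estimates \cite{DTD}. We shall see that it suffices to replace $t^2$ by $t$ in the formula above.

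\section{In Search of a Graded Effective Relation}

\subsection{Beyond Certainty: Strength and Overlap}

In \cite{dRM} a {\it Potential State of Affairs} (PSA) is the Born valuation on the commutation graph of projections, and it is equivalent to a density operator. A maximal {\it context} $\theta$ of $A$ is given by the rank-one projections $P^\theta_1,\dots,P^\theta_d$ of an orthonormal basis. To speak of correlations between two PSAs, we take them to be the marginals of a joint state $\rho$.

\begin{definition}
The \emph{strength} of the effective relation in the context $\theta$ is
\[
g_\theta=\max_{(M_a)}\sum_a\tr\big[\rho\,(P^\theta_a\otimes M_a)\big],
\]
where $(M_a)$ ranges over the measurements on $B$, so $M_a\ge0$ and $\sum_aM_a=I$. A \emph{family} of contexts is a probability measure $\mu$ on contexts. We write $\av$ for the average over $\mu$, and $g=\av g_\theta$.
\end{definition}

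\noindent We read the effective relation of \cite{dRM} as the condition that $g_\theta=1$ for all $\theta$. One can always apply the optimal channel of (\ref{F}) and then measure in the conjugate basis. Since $\sum_aP_a^\theta\otimes\overline{P^\theta_a}\ge\Phi$, this gives
\begin{equation}\label{lower}
g_\theta\ge F\qquad\text{for every }\theta.
\end{equation}

\begin{example}
{\rm The glued dice of \cite{dRM} correspond to $\rho=\frac1d\sum_a|aa\rangle\langle aa|$. Here $F=1/d$. The strength is $1$ in the context of the faces, and $1/d$ in any context unbiased to it. A converse to (\ref{lower}) must therefore involve several different contexts.}
\end{example}

Put $\D_\theta(X)=\sum_aP_a^\theta XP_a^\theta$ and $\D_0(X)=\frac1dI\otimes\tr_AX$. These maps act on operators on $A$, or on $A\otimes E$ for any further system $E$. Both are orthogonal projections for the Hilbert--Schmidt norm $\|\cdot\|_2$, and so is $\Delta_\theta=\D_\theta-\D_0$.

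\begin{definition}
The \emph{overlap} of a family is the least $t\ge0$ such that $\av\|\Delta_\theta X\|_2^2\le t^2\|X\|_2^2$ for all operators $X$ on $A$. Equivalently, $t^2=\|\av\Delta_\theta\|$.
\end{definition}

\noindent The number $1-t^2$ is the spectral gap used in state verification \cite{ZH}. We have $t<1$ unless some non-scalar operator is diagonal in almost all the contexts. The map $\av\Delta_\theta$ has trace $d-1$ and is supported on the $(d^2-1)$-dimensional space of traceless operators, so $t^2\ge1/(d+1)$.

\begin{example}
{\rm For $m$ mutually unbiased bases with equal weights, the projections $\Delta_\theta$ are mutually orthogonal, so $t=1/\sqrt m$. For all contexts with the Haar measure, $\av\Delta_\theta$ is a scalar on traceless operators by Schur's lemma, so $t=1/\sqrt{d+1}$.}
\end{example}

\subsection{Two Formal Tools}

The inequality defining $t$ remains true with operator coefficients.

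\begin{lem}\label{bessel}
Let $\mu$ have finite support, let $X$ and $X_\theta$ be Hermitian operators on $A\otimes E$, and put $S=\av\Delta_\theta X_\theta$. Then
\[
\text{\rm(a)}\quad\av\D_0\big((\Delta_\theta X)^2\big)\le t^2\,\D_0(X^2),\qquad\qquad\text{\rm(b)}\quad\D_0(S^2)\le t^2\,\av\D_0(X_\theta^2).
\]
\end{lem}
\begin{proof}
Let $\mathcal K$ be the Hilbert--Schmidt space of $A$. For $v\in E$, regard $X_v=X(I\otimes|v\rangle)$ as a vector of $\mathcal K\otimes E$. Then $\|X_v\|^2=\langle v|\tr_AX^2|v\rangle$ and $(\Delta_\theta X)_v=(\Delta_\theta\otimes I)X_v$. The map $x\mapsto(\Delta_\theta x)_\theta$ from $\mathcal K$ to $L^2(\mu;\mathcal K)$ has norm $t$, and so does its adjoint $(x_\theta)\mapsto\av\Delta_\theta x_\theta$. Tensoring with the identity of $E$ preserves both norms. This gives (a) and (b) on each $v$.
\end{proof}

Fix a basis $(e_j)$ of $B$. A vector $\psi\in A\otimes E\otimes B$ can be written as $\sum_j\Psi e_j\otimes e_j$ with $\Psi:B\to A\otimes E$. Its marginal on $A\otimes E$ is $\Psi\Psi^\dagger$, and
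\begin{equation}\label{matrix}
\langle\psi|X\otimes M|\psi\rangle=\tr(\Psi^\dagger X\Psi M^T).
\end{equation}
The next lemma is the factorization behind the theorem of Barnum and Knill \cite{BK}.

\begin{lem}\label{factor}
Let $\psi$ be a unit vector, $\xi=(\Psi\Psi^\dagger)^{1/2}$, and $(M_a)$ a measurement on $B$. There are operators $Z_a\ge0$ on $A\otimes E$ such that, for all $X$,
\[
\langle\psi|X\otimes M_a|\psi\rangle=\tr(Z_a\,\xi^{1/2}X\xi^{1/2}),\qquad\sum_a\tr Z_a\le\tr\xi,\qquad\sum_a\|Z_a\|_2^2\le1 .
\]
\end{lem}
\begin{proof}
Take the polar decomposition $\Psi=\xi w$ and put $Z_a=\xi^{1/2}wM_a^Tw^\dagger\xi^{1/2}$. The identity is (\ref{matrix}). Moreover $\sum_aZ_a\le\xi$ and $\tr Z_aZ_b\ge0$, so $\sum_a\tr Z_a^2\le\tr(\sum_aZ_a)^2\le\tr\xi^2=1$.
\end{proof}

\section{Quantum Entanglement as Effective Coding in Many Contexts}

We can now state the main result.

\begin{theo}\label{main}
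For every state $\rho$ and every family of contexts with overlap $t$,
\[
0\ \le\ g-F\ \le\ t\,\min\Big\{\frac{13}4,\ 9(1-F)\Big\}.
\]
In particular, $(1-9t)(1-F)\le1-g\le1-F$.
\end{theo}

\noindent The dimension of $B$ does not appear, and nothing is assumed about the measurements made on it. We begin with pure states, where a short argument gives the best constant.

\subsection{The Pure Case}

\begin{theo}\label{pure}
If $\rho$ is pure, then $\av(g_\theta-F)^2\le t^2(1-F)^2$. In particular $g\le F+t(1-F)$. For any set of mutually unbiased bases,
\[
\sum_\theta(g_\theta-F)^2\le(1-F)^2 .
\]
\end{theo}
\begin{proof}
Let $\xi=\rho_A^{1/2}$ and $s=\tr\xi$. Then $F=s^2/d$. Indeed, a channel aligning the Schmidt bases attains this value, and $Y=s\rho_B^{1/2}$ is feasible in (\ref{F}). If $F=1$ the claim follows from (\ref{lower}), so let $F<1$. Since $\|\xi-\D_0\xi\|_2^2=1-F$ and $\Delta_\theta\xi=\Delta_\theta(\xi-\D_0\xi)$, the numbers
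\[
\kappa_\theta=\frac{\|\Delta_\theta\xi\|_2}{\sqrt{1-F}}
\]
satisfy $0\le\kappa_\theta\le1$ and $\av\kappa_\theta^2\le t^2$.

Fix $\theta$ and apply Lemma \ref{factor}, with $E=\mathbb C$, to an optimal measurement. Put $x_a=\tr(P_a^\theta\xi)$ and let $z_a=\|Z_a\|$ be the operator norm. Then
\[
g_\theta\le\sum_ax_az_a,\qquad\sum_az_a\le s,\qquad\sum_az_a^2\le1 .
\]
Choose $c=(1-\kappa_\theta)s/d\ge0$. The $x_a$ have mean $s/d$, so
\[
\sum_a(x_a-c)^2=\sum_a(x_a-s/d)^2+\kappa_\theta^2s^2/d=\kappa_\theta^2(1-F)+\kappa_\theta^2F=\kappa_\theta^2 .
\]
By the Cauchy--Schwarz inequality,
\[
g_\theta\le c\sum_az_a+\sum_az_a(x_a-c)\le(1-\kappa_\theta)F+\kappa_\theta .
\]
Thus $0\le g_\theta-F\le\kappa_\theta(1-F)$. Now square and average.
\end{proof}

The pretty good measurement succeeds with probability $p_\theta=\sum_ax_a^2$, so we have shown that $(g_\theta-F)^2\le(1-F)(p_\theta-F)$. The inequality of Renes \cite{Renes17} has the same form with $1/d$ in place of $F$.

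\subsection{Beyond Purity}

Theorem \ref{main} does not follow by mixing, because $F$ can be far smaller for a mixture than for its components. We work instead with a purification on $A\otimes E\otimes B$. We split the event of a correct guess into a part controlled by $F$ and a part contained in a rare event on $A\otimes E$.

In the next two lemmas $\mu$ has finite support. For each $\theta$ we are given a projective measurement $(M^\theta_a)$ on $B$, and
\[
\Pi_\theta=\sum_aP_a^\theta\otimes M_a^\theta
\]
is the projection that represents a correct guess. Let $\N_\theta$ be the algebra of operators $\sum_aP_a^\theta\otimes X_a$ with $X_a$ acting on $E$. Its elements commute with $\Pi_\theta$. Identity factors are omitted.

\begin{lem}\label{split}
Let $t<1$, and let $G>0$ be an operator on $A\otimes E$ with $\D_0(G)<I$. There are $\ell_\theta\in\N_\theta$ with $0\le\ell_\theta\le I$ such that
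\[
\av\D_0(\ell_\theta)\le\frac t4\,I\qquad\text{and}\qquad\Pi_\theta(I-\ell_\theta)\le tI+(1-t)G^{-1}.
\]
\end{lem}
\begin{proof}
Put $K=(tI+(1-t)G^{-1})^{-1}$. An eigenvalue $1+u$ of $G$, where $u>-1$, corresponds to the eigenvalue $1+v$ of $K$ with $v=(1-t)u/(1+tu)$. We have $uv=v^2(1+tu)/(1-t)\ge v^2$, and hence $(1-t)u=v+tuv\ge v+tv^2$. Therefore
\[
(K-I)+t(K-I)^2\le(1-t)(G-I).
\]
Applying $\D_0$ shows that $\delta=I-\D_0(K)$ satisfies $\delta>t\,\D_0((K-I)^2)\ge0$. Let $X_\theta=\Delta_\theta(K-I)$. Then $\D_\theta(K)=I-\delta+X_\theta$, and Lemma \ref{bessel}(a) gives
\begin{equation}\label{variance}
\av\D_0(X_\theta^2)\le t\,\delta .
\end{equation}

Let $R_\theta\in\N_\theta$ be the Hermitian solution of $\delta R_\theta+R_\theta\delta=X_\theta$, and put $L_\theta=R_\theta\delta R_\theta\ge0$. Expanding $(R_\theta-I)\delta(R_\theta-I)\ge0$ gives $X_\theta-\delta\le L_\theta$, that is,
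\begin{equation}\label{dominate}
\D_\theta(K)\le I+L_\theta .
\end{equation}
To estimate $L_\theta$, use the probability measure $d\nu(r)=dr/\cosh(\pi r)$ on $\mathbb R$, for which $\int e^{iry}d\nu(r)=1/\cosh(y/2)$. Comparing blocks between eigenspaces of $\delta$ yields
\[
\delta^{1/2}R_\theta\delta^{1/2}=\frac12\int\delta^{ir}X_\theta\delta^{-ir}\,d\nu(r).
\]
The square of the left side is $\delta^{1/2}L_\theta\delta^{1/2}$. The square is operator convex, and $\D_0$ commutes with multiplication by functions of $\delta$, since $\delta$ acts on $E$ alone. Hence (\ref{variance}) gives
\[
\delta^{1/2}\big(\av\D_0(L_\theta)\big)\delta^{1/2}\le\frac14\int\delta^{ir}\big(\av\D_0(X_\theta^2)\big)\delta^{-ir}\,d\nu(r)\le\frac t4\,\delta .
\]
So $\av\D_0(L_\theta)\le\frac t4I$. Define $\ell_\theta=L_\theta(I+L_\theta)^{-1}$. Then $0\le\ell_\theta\le I$ and $\ell_\theta\le L_\theta$, which proves the first claim.

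For the second, put $T=\Pi_\theta(I+L_\theta)^{-1/2}$, a Hermitian operator with $T^2=\Pi_\theta(I-\ell_\theta)$. The $M_a^\theta$ are mutually orthogonal, so $\Pi_\theta K\Pi_\theta=\Pi_\theta\D_\theta(K)\Pi_\theta$. By (\ref{dominate}), $TKT\le I$. Thus $\|K^{1/2}T\|\le1$, which is equivalent to $T^2\le K^{-1}$.
\end{proof}

The operators $\ell_\theta$ are small on average when $A$ is maximally mixed and independent of $E$. In the actual state they might be large exactly when the guess is correct. The next lemma excludes this. It is a monogamy bound of the kind introduced in \cite{TFKW}, in which $E$ may answer with a list containing a fraction $q$ of the outcomes.

\begin{lem}\label{monogamy}
Let $\ell_\theta\in\N_\theta$ satisfy $0\le\ell_\theta\le I$ and $\av\D_0(\ell_\theta)\le qI$, where $q>0$. Then
\[
\|\av\Pi_\theta\ell_\theta\|\le(\sqrt t+\sqrt q\,)^2 .
\]
\end{lem}
\begin{proof}
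Put $W=\av\Pi_\theta\ell_\theta$ and $S=\av\Delta_\theta\ell_\theta$. Then $0\le W\le\av\ell_\theta\le qI+S$. Let $Q$ be the spectral projection of $S$ for the interval $(\sqrt{qt},\infty)$, and $Q^\perp=I-Q$. It follows that
\begin{equation}\label{low}
\|Q^\perp WQ^\perp\|\le q+\sqrt{qt}.
\end{equation}
Lemma \ref{bessel}(b) and $\ell_\theta^2\le\ell_\theta$ give $\D_0(S^2)\le t^2qI$. Since $Q\le S^2/(qt)$, we obtain $\D_0(Q)\le tI$.

Now let $\psi=Q\psi$ be a unit vector, with $\xi$ as in Lemma \ref{factor}, and put $\eta=\D_0(\xi)\ge0$. We have $\xi=Q\xi$ and $\|\xi\|_2=1$. As $\eta$ acts on $E$ alone,
\[
\|\eta\|_2^2=\tr(\eta Q\xi)\le\|Q\eta\|_2=\big(\tr\D_0(Q)\eta^2\big)^{1/2}\le\sqrt t\,\|\eta\|_2 .
\]
Thus $\|\eta\|_2^2\le t$. By Lemma \ref{factor} and the Cauchy--Schwarz inequality,
\begin{align*}
\langle\psi|\Pi_\theta\ell_\theta|\psi\rangle
&\le\Big(\sum_a\|\xi^{1/2}P_a^\theta\ell_\theta\xi^{1/2}\|_2^2\Big)^{1/2}
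=\Big(\sum_a\|\ell_\theta^{1/2}P^\theta_a\xi P^\theta_a\ell_\theta^{1/2}\|_2^2\Big)^{1/2}\\
&=\|\ell_\theta^{1/2}\D_\theta(\xi)\ell_\theta^{1/2}\|_2
\le\|\Delta_\theta\xi\|_2+\|\ell_\theta^{1/2}\eta\|_2 .
\end{align*}
The first term has average at most $t$. The second has average at most $\sqrt{qt}$, because
\[
\av\|\ell_\theta^{1/2}\eta\|_2^2=\av\tr\D_0(\ell_\theta)\eta^2\le q\|\eta\|_2^2\le qt .
\]
Consequently
\begin{equation}\label{high}
\|QWQ\|\le t+\sqrt{qt}.
\end{equation}
Finally, $W=W^{1/2}QW^{1/2}+W^{1/2}Q^\perp W^{1/2}$ gives $\|W\|\le\|QWQ\|+\|Q^\perp WQ^\perp\|$. Add (\ref{low}) and (\ref{high}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is (\ref{lower}), and the upper bound is trivial if $t=1$. So let $t<1$. The pair $(g_\theta,\Delta_\theta)$ is a continuous function on a compact space, with values in a finite-dimensional space. By Carath\'eodory's theorem we may replace $\mu$ by a finitely supported measure with the same $g$ and $t$. By Naimark's theorem, adding an ancilla to $B$ makes the optimal measurements projective. This changes neither $g$ nor $F$.

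\smallskip
{\it The additive bound.} Let $\psi\in A\otimes E\otimes B$ purify $\rho$, and let $\varepsilon>0$. By (\ref{F}) there is $Y>0$ with $\rho<I\otimes Y$ and $\tr Y\le d(F+\varepsilon)$. We transfer this condition to $A\otimes E$, as in the duality of min- and max-entropies \cite{KRS}. The vector $Y^{-1/2}\psi$ has matrix $\Psi_1=\Psi(Y^T)^{-1/2}$. Its marginal on $A\otimes B$ is $Y^{-1/2}\rho Y^{-1/2}<I$. Its marginal on $E$ has the same nonzero eigenvalues, so $\tr_A\Psi_1\Psi_1^\dagger<I$. Hence, for small $\varepsilon'>0$,
\[
G=d\,\Psi_1\Psi_1^\dagger+\varepsilon'I
\]
satisfies $G>0$ and $\D_0(G)<I$. From $G\ge d\Psi_1\Psi_1^\dagger$ we get $\Psi_1^\dagger G^{-1}\Psi_1\le I/d$, that is, $\Psi^\dagger G^{-1}\Psi\le Y^T/d$. Taking the trace, $\langle\psi|G^{-1}|\psi\rangle\le F+\varepsilon$.

Apply Lemma \ref{split} to $G$, and then Lemma \ref{monogamy} with $q=t/4$:
\[
g=\av\langle\psi|\Pi_\theta(I-\ell_\theta)|\psi\rangle+\av\langle\psi|\Pi_\theta\ell_\theta|\psi\rangle\le t+(1-t)(F+\varepsilon)+\frac94\,t .
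\]
Letting $\varepsilon\to0$,
\begin{equation}\label{additive}
g\le F+t(1-F)+\frac94\,t\le F+\frac{13}4\,t .
\end{equation}

\smallskip
{\it The factor $1-F$.} We use the tensor power trick. On $A^{\otimes n}$ consider the contexts $\theta^{\otimes n}$, with the same $\theta$ in every copy. The difference $\D_\theta^{\otimes n}-\D_0^{\otimes n}$ is the sum, over nonempty sets $J$ of copies, of $\Delta_\theta^{\otimes J}\otimes\D_0^{\otimes J^c}$. The term indexed by $J$ is supported on the operators that are traceless in each copy in $J$ and scalar in the others. These subspaces are mutually orthogonal and do not depend on $\theta$. On each of them the term is at most $\Delta_\theta$ acting on one copy in $J$, so its average is at most $t^2$. The new family therefore has overlap at most $t$.

For $\rho^{\otimes n}$ the strengths are at least $g_\theta^n$. The recoverable fidelity is at most $F^n$, as we see by using $Y^{\otimes n}$ in (\ref{F}). By convexity of $x^n$ and by (\ref{additive}),
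\[
nF^{n-1}(g-F)\le\av g_\theta^n-F^n\le\frac{13}4\,t .
\]
If $F=1$ there is nothing to prove. Otherwise take $n=\lfloor1/(1-F)\rfloor$, so that $1-\frac1n\le F<1-\frac1{n+1}$. The function $x^{n-1}(1-x)$ decreases on this interval, whence $nF^{n-1}(1-F)\ge(\frac n{n+1})^n>1/e$. It follows that $g-F\le\frac{13e}4\,t(1-F)\le9t(1-F)$.
\end{proof}

\subsection{Why the Order Cannot Be Improved}

\begin{prop}\label{sharp}
For every $d$ there is a state such that, in every context,
\[
g_\theta-F\ge\frac{1-e^{-1}}{\sqrt{2d}+2}-\frac1d .
\]
For large $d$ the right side exceeds $0.44/\sqrt d$.
\end{prop}
\begin{proof}
We mix the states used in port-based teleportation \cite{IH}. Let $B=B_1\otimes\dots\otimes B_n$ with $B_i=\mathbb C^d$, let $\Phi_i$ be the projection $\Phi$ acting on $A\otimes B_i$, and put $\rho=(nd^{n-1})^{-1}\sum_i\Phi_i$. The norm of $\sum_i\Phi_i$ equals that of the block matrix $(\Phi_i\Phi_j)_{i,j}$. Since $\|\Phi_i\Phi_j\|=1/d$ for $i\ne j$, it is at most $1+(n-1)/d$. A scalar $Y$ in (\ref{F}) now gives $F\le1/n+1/d$.

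Given $\theta$, measure every $B_i$ in the conjugate basis. The $n$ results are independent and uniform, and the outcome on $A$ equals the result at an independent, uniformly random position. Guess a most frequent result. This succeeds with probability at least $(1+p)/n$, where $p\ge1-e^{-n(n-1)/(2d)}$ is the probability that two results coincide. Take $n=\lceil\sqrt{2d}\,\rceil+1$.
\end{proof}

For the Haar family in large dimension, the largest value of $g-F$ thus lies between $0.44\,t$ and $3.25\,t$. The same holds for complete sets of mutually unbiased bases. The factor $1-F$ also has the right order. To see this, mix the state above with a maximally entangled state supported on an orthogonal subspace of $B$. Both $g$ and $F$ are affine under such mixtures, so $(g-F)/(1-F)$ stays fixed while $F\to1$.

\section{Restoring the Dimension of Entanglement}

The definition of \cite{dRM} concerns every context, so its natural graded version is the least strength $\min_\theta g_\theta$. Applying Theorem \ref{main} to the Haar family, together with (\ref{lower}), gives
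\[
F\ \le\ \min_\theta g_\theta\ \le\ F+\frac{\min\{13/4,\ 9(1-F)\}}{\sqrt{d+1}} .
\]
By Proposition \ref{sharp} the order is optimal here as well. At strength one we recover the known description of perfect correlations \cite{AV,Zhu}.

\begin{coro}
Let $t<1$ and $\dim B=d$. Then $g=1$ if and only if $\rho$ is pure and maximally entangled. In that case the two PSAs are related intensively.
\end{coro}
\begin{proof}
If $g=1$, the same measurements succeed with certainty on every unit vector in the range of $\rho$. By Theorem \ref{pure} each such vector has $F=1$, so it is $(I\otimes U)|\Phi\rangle$ with $U$ unitary. Two linearly independent unitaries have a nonzero singular linear combination. Hence the range is one-dimensional. The converse follows from (\ref{lower}). Both marginals equal $I/d$, so any unitary from $A$ to $B$ induces an isomorphism of the two valuations.
\end{proof}

Perfect effective relations therefore single out maximal entanglement. The intermediate strengths reveal how many dimensions are entangled.

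\begin{coro}\label{schmidt}
If $\rho$ has Schmidt number at most $k$, then for every family of contexts
\[
g\le t+(1-t)\,\frac kd .
\]
\end{coro}
\begin{proof}
A pure state of Schmidt rank at most $k$ has $F=(\tr\xi)^2/d\le k/d$. Apply Theorem \ref{pure}, and note that $g$ is convex in $\rho$.
\end{proof}

\begin{example}
{\rm Let $d=2k$, $A=\mathbb C^2\otimes\mathbb C^k$ and $m\in\{2,3\}$. Form $m$ mutually unbiased bases as products of $m$ Pauli bases with $m$ mutually unbiased bases of $\mathbb C^k$; these exist for every $k$. Let $\mathbb C^k$ be maximally entangled with $B$, and give the qubit the Bloch vector with component $1/\sqrt m$ along each of the $m$ axes. Then $F=k/d=1/2$ and $g=(1+1/\sqrt m)/2$. So equality holds in Theorem \ref{pure} and Corollary \ref{schmidt}, in every even dimension.}
\end{example}

The usual benchmark is the isotropic state $v\Phi+(1-v)I/d^2$. Measuring conjugate bases gives $g\ge v+(1-v)/d$. Corollary \ref{schmidt} thus certifies a Schmidt number larger than $k$, with no assumption on the measurements on $B$, as soon as
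\begin{equation}\label{visibility}
v>\frac{k-1}{d-1}+t\,\frac{d-k}{d-1}.
\end{equation}
For two unbiased bases and $k=d-1$ we can compare (\ref{visibility}) with the thresholds for general measurements reported in \cite{DRT}, which improved on \cite{Des21,Des22,deGois} in these dimensions. Lower is better.
\begin{center}
\begin{tabular}{l|ccc}
 & $d=4$ & $d=5$ & $d=6$\\\hline
Semidefinite relaxation \cite{DRT} & 0.9196 & 0.9443 & 0.9574\\
Formula (\ref{visibility}), rounded up & 0.9024 & 0.9268 & 0.9415
\end{tabular}
\end{center}
With few bases and small $k$, the earlier criteria can be stronger than ours.

The gain is larger with many contexts. Ioannou {\it et al.}\ \cite{Ioannou} studied the largest visibility $\eta_{d\mapsto k}$ at which all projective measurements with white noise can be simulated after compression to dimension $k$. This is the measurement counterpart of the steering problem \cite{Jones}. They proved that $\eta_{d\mapsto k}=(dx-1)/(d-1)$, where $x$ is the Haar average of $\frac1k\max\sum_a\tr(P^\theta_aN_a)$, the maximum being over measurements $(N_a)$ on a fixed $k$-dimensional subspace of $A$. They deduced the upper bound $x\le\sqrt{(k+1)/(d+1)}$.

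\begin{coro}
For all $1\le k\le d$,
\[
\frac{k-1}{d-1}\ \le\ \eta_{d\mapsto k}\ \le\ \frac{k-1}{d-1}+\frac{d-k}{(d-1)\sqrt{d+1}} .
\]
\end{coro}
\begin{proof}
The number $x$ is the value of $g$ for the Haar family and a pure state with $k$ equal Schmidt coefficients. This state has $F=k/d$. Apply (\ref{lower}) and Theorem \ref{pure}.
\end{proof}

If $d\to\infty$ and $k/d\to\alpha$, the threshold tends to $\alpha$, whereas the earlier upper bound tends to $\sqrt\alpha$. An isotropic state has Schmidt number larger than $k$ exactly when $v>(kd-1)/(d^2-1)$ \cite{TH}. By (\ref{visibility}), giving up all knowledge of the measurements on $B$ costs at most $1/\sqrt{d+1}$ in visibility.

\section{The {\it Anschaulich} Content of the Result}

A simple picture shows why many contexts remove the square root in (\ref{old}). Let $d$ be prime, and suppose that $\Phi$ has suffered one of $n$ equally likely displacements in the discrete phase plane $\mathbb Z_d^2$. To recover $\Phi$ one must name the displacement, so $F=1/n$. Each of the $d+1$ standard unbiased bases corresponds to a direction of the plane. To predict its outcome it is enough to name the line, in that direction, on which the displacement lies.

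With two directions, lines can be much easier to guess than points. If the displacements form a square grid, a row or a column contains $\sqrt n$ of them, and $g=\sqrt F$. But two points are aligned in only one direction, so a small set of points cannot be well aligned in many directions at once. For most directions, naming the line is then hardly easier than naming the point. Theorem \ref{main} says that the same conclusion holds for arbitrary states and measurements, where there are no points to count.

\section*{Conclusion}

We have replaced the all-or-nothing effective relation of \cite{dRM} by a strength, and shown that its average over a family of contexts equals the recoverable fidelity up to an error of order $t(1-F)$. This order is optimal. For pure states and for the Schmidt number, the constant is optimal too, and the bounds are useful with as few as two bases. For mixed states we have not found the best constant, and Theorem \ref{main} improves on (\ref{old}) only when $t$ is small; at $F=1/4$, for instance, (\ref{additive}) does so for $t\le1/12$. Whether $g\le F+t(1-F)$ holds for every mixed state remains open.

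\end{document}
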